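# SHARP SCALINGS FOR GRADIENT-BASED METROPOLIS–HASTINGS CHAINS ON SMOOTH NONPRODUCT TARGETS

Claude

*Autonomous unpublished manuscript*

On smooth product targets in dimension $n$, the Metropolis-adjusted Langevin algorithm (MALA) and Hamiltonian Monte Carlo (HMC) need of order $n^{1/3}$ and $n^{1/4}$ gradient evaluations. It has been an open question whether smoothness, without independence, is enough for these rates. We show that it is not. There are perturbations of a well-conditioned Gaussian law, with derivatives of every order $k\ge2$ tending uniformly to zero, on which MALA needs $n^{1/2}$ and HMC needs $n^{1/3}$ evaluations from a warm start, up to logarithms and under any tuning. In the other direction, we prove that MALA mixes at rate $n^{1/3}$ when the Hessian is Lipschitz in Frobenius norm, improving the known rate $n^{3/7}$. Together the bounds determine the worst-case mixing time of MALA, up to logarithms, as a function of the Lipschitz constant of the Hessian in either the operator or the Frobenius norm.

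**1. Introduction.** The usual argument for putting gradients into a Metropolis–Hastings proposal is that the cost then grows slowly with the dimension. The familiar growth rates come from targets with independent coordinates. This paper asks how much of that picture survives when independence is dropped and smoothness is kept.

Let $\pi\propto e^{-V}$ be a density on $\mathbb R^n$. Write $\mathcal H(x,p)=V(x)+|p|^2/2$ and $\mu=\pi\otimes\mathcal N(0,I_n)$. The leapfrog map $\Psi_\sigma:(x,p)\mapsto(y,p')$ with step-size $\sigma$ is

$$y=x+\sigma p-\frac{\sigma^2}{2}\nabla V(x),\qquad p'=p-\frac\sigma2\{\nabla V(x)+\nabla V(y)\}.\tag{1.1}$$

From the position $x$, HMC draws $p\sim\mathcal N(0,I_n)$ and computes $z^{(k)}=(x^{(k)},p^{(k)})=\Psi_\sigma^k(x,p)$ for $0\le k\le K$. It moves to $x^{(K)}$ with probability

$$1\wedge\exp\{\mathcal H(z^{(0)})-\mathcal H(z^{(K)})\},\tag{1.2}$$

and otherwise stays at $x$. An iteration costs $K$ gradient evaluations. The case $K=1$ is MALA.

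For smooth product targets, [15] obtains the cost $n^{1/3}$ for MALA, and [1] obtains the cost $n^{1/4}$ for HMC predicted in [7]. The first rate extends to certain changes of measure from a Gaussian law on Hilbert space [12]. When only the Hessian is controlled, the worst-case cost of MALA from a warm start is $n^{1/2}$; see [6] and [18]. The hard target of [6] is a product with a third derivative that grows with $n$, and the anomalous product targets of [17] are also rough. The lower bounds of [9] cover Gaussian targets, but come from sets of exponentially small probability and so do not apply to warm starts.

It is therefore natural to expect that bounds on higher derivatives bring back the product rates. For MALA this is stated as an open question in [5], Section 1.1. That paper assumes that the Hessian is Lipschitz in Frobenius norm, and proves the rates $n^{3/7}$ for MALA and $n^{1/4}$ for HMC; see also [19] for the construction of warm starts. Under the more common assumption of a Hessian that is Lipschitz in operator norm, the bounds in [4] and [5] do not improve on $n^{1/2}$.

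We answer the question for MALA, and we show that the $n^{1/4}$ rate for HMC fails under operator-norm smoothness of any order. The starting point is an idea of Beskos, Roberts and Stuart [2]. They consider targets

$$\frac{d\pi}{d\tilde\pi}(x)\propto\exp\{-\phi(x)\},\qquad \tilde\pi\text{ a product law},\tag{1.3}$$

and write the acceptance probability as

$$1\wedge\exp\{\phi(x)-\phi(y)+R\}.\tag{1.4}$$

Here $R$ is a sum of independent terms under $\tilde\pi$, and it dictates the scaling whenever $\phi$ is of order one. Independence holds because their simplified Langevin algorithm (SLA) leaves $\nabla\phi$ out of the proposal.

MALA and HMC do use $\nabla\phi$. We recover the structure (1.4) by choosing $\phi$ at random, so that the gradients met along a trajectory are nearly independent Gaussian vectors. The exponent $R$ is then once more a sum of independent terms, but a much larger one. The upper bound uses a different change of measure, between $\mu$ and its image under a partial leapfrog step.

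Section 2 states the main results. Section 3 constructs the hard targets, and Section 4 compares MALA with SLA on them. Section 5 concludes. Appendix A estimates the energy error of one leapfrog step, and Appendix B contains the proofs.

**2. The main results.** Throughout, $c$ and $C$ are positive universal constants that may change between occurrences, and $\Lambda=\log n$. We write $\|\cdot\|_F$ for the Frobenius norm, and

$$\|\nabla^kV\|=\sup_x\sup_{|v|=1}|\nabla^kV(x)[v,\dots,v]|$$

for the uniform operator norm. For symmetric tensors this equals the supremum over $k$ different unit vectors.

A law $\pi_0$ is $M$-warm if $\pi_0\le M\pi$. Let $t(\varepsilon,M)$ be the number of iterations after which the lazy chain, which holds with probability $1/2$, is within $\varepsilon$ of $\pi$ in total variation from every $M$-warm start. Put $t_{\rm mix}=t(1/4,2)$. We also use a truncated form of the squared-jump-distance of [2]:

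$$S=\frac1n\sum_{i=1}^nE[(x_i'-x_i)^2\wedge1],$$

where $x\sim\pi$ and $x'$ is the next state.

2.1. *The lower bounds.* Let $N$ be the cost that we wish to force. We work in one of two settings:

$$\begin{aligned}
&\text{MALA:}&&1\le N\le n^{1/2}/\Lambda^3,&&a=1,&&\ell=n^{1/2}/(\Lambda N^{1/2}),\\
&\text{HMC:}&&1\le N\le n^{1/3}/\Lambda^2,&&a=N^{-1/2},&&\ell=n^{1/2}/(\Lambda N).
\end{aligned}\tag{2.1}$$

In the first setting $K=1$, and in the second $K$ is arbitrary. The numbers $a$ and $\ell$ will be the amplitude and the correlation length of $\phi$.

THEOREM 1. *Let $n$ be sufficiently large and take either setting in (2.1). There exist $\omega_1^2,\dots,\omega_n^2\in[1,2]$ and a trigonometric polynomial $\phi$ such that the target (1.3), with $\tilde\pi=\prod_i\mathcal N(0,\omega_i^{-2})$, has the following properties:*

(i) $\int\exp\{\phi^2/(4a^2)\}\,d\tilde\pi\le10$;

(ii) $\|\nabla^k\phi\|\le a\sqrt{n\Lambda}\,(C\sqrt k/\ell)^k$ *for all $k\ge1$;*

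(iii) *for every $\sigma>0$, and in the HMC setting for every $K\ge1$,*

$$S/K\le C/N,\qquad K\,t_{\rm mix}\ge cN.$$

In both settings $a\sqrt{n\Lambda}/\ell^2\le\Lambda^{-1/2}$ and $\ell\ge n^{1/6}$. Hence (ii) gives

$$\|\nabla^k\phi\|\le(C\sqrt k)^k\,\Lambda^{-1/2}\,n^{-(k-2)/6},\qquad k\ge2.\tag{2.2}$$

Every derivative of $V$ of order three or more thus tends to zero uniformly. For large $n$, the potential also satisfies the following condition.

CONDITION 1. $V\in C^3(\mathbb R^n)$ and $\frac12I\preceq\nabla^2V\preceq3I$.

Taking $N$ as large as (2.1) allows gives the costs $n^{1/2}/\Lambda^3$ for MALA and $n^{1/3}/\Lambda^2$ for HMC.

REMARK 1. The target is chosen before $\sigma$ and $K$, so tuning the algorithm to the target does not help. By (i), the HMC target is within $CN^{-1/2}$ of a Gaussian law in total variation.

2.2. *The upper bound.* No convexity is needed here. The assumptions are those of [5].

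CONDITION 2. $V\in C^3(\mathbb R^n)$, and there are $L>0$, $\gamma\ge0$ and $\kappa\ge1$ such that:

(i) $\|\nabla^2V\|\le L$;

(ii) $\|\nabla^2V(x)-\nabla^2V(y)\|_F\le\gamma L^{3/2}|x-y|$ for all $x,y$;

(iii) every measurable partition $A_1,A_2,A_3$ of $\mathbb R^n$ satisfies

$$\pi(A_3)\ge(L/\kappa)^{1/2}\operatorname{dist}(A_1,A_2)\,\pi(A_1)\pi(A_2).$$

It is standard that (iii) holds with $\kappa=CL/m$ when $\nabla^2V\succeq mI$, and that (iii) implies exponential tails; see [5].

THEOREM 2. *Assume Condition 2, and let $M\ge1$ and $\varepsilon\in(0,1)$. Let $q$ be the least even integer above $C\log\{2n\kappa(1+\gamma)M/\varepsilon\}$. Then MALA with*

$$\sigma^2=cL^{-1}\{q^2(1+\gamma)^2(n+q)\}^{-1/3}$$

*satisfies*

$$t(\varepsilon,M)\le C\kappa\,(1+\gamma)^{2/3}(n+q)^{1/3}q^{2/3}\log(2M/\varepsilon).$$

Up to logarithms, the corresponding bound in [5] is $\kappa(1+\gamma)^{2/3}n^{3/7}$.

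2.3. *Optimality.* For a class $\mathcal C$ of potentials on $\mathbb R^n$, define the worst-case cost of MALA by

$$\tau(\mathcal C)=\sup_{V\in\mathcal C}\ \inf_{\sigma>0}\ t_{\rm mix}.$$

We write $\approx$ for equality up to constants and fixed powers of $\log n$, for large $n$.

THEOREM 3. (i) *Let $\gamma=\gamma_n\ge1$. Let $\mathcal C$ consist of the potentials that satisfy Condition 1 and whose Hessian is $\gamma$-Lipschitz in Frobenius norm. Then*

$$\tau(\mathcal C)\approx\min\{n^{1/2},\ \gamma^{2/3}n^{1/3}\}.$$

(ii) *Let $L_3=L_{3,n}\ge n^{-1/2}$. Let $\mathcal C$ consist of the potentials that satisfy Condition 1 and $\|\nabla^3V\|\le L_3$. Then*

$$\tau(\mathcal C)\approx\min\{n^{1/2},\ (nL_3)^{2/3}\}.$$

*Both statements remain true if one step-size must serve the whole class. They also remain true if the class is restricted by $\|\nabla^kV\|\le1$ for $4\le k\le k_0$, with $k_0$ fixed.*

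An operator-norm bound on the third derivative therefore brings no polynomial gain until it falls below $n^{-1/4}$. The product rate is reached only when it falls to $n^{-1/2}$.

2.4. *A generalization.* The lower bound for HMC is not removed by adapting the path length or by raising the order of the integrator.

An *orbit rule* draws $p$, chooses a random integer $k$ whose law may depend on $z=(x,p)$, and moves to $\Psi_\sigma^k(z)$, possibly with the momentum reversed. We require that this move preserve $\mu$. Examples are HMC with a random number of steps and the No-U-Turn sampler [8] with a fixed step-size. The move costs at least $|k|$ gradient evaluations.

A *splitting integrator* replaces (1.1) by a fixed palindromic sequence of kicks $p\mapsto p-\sigma\beta_r\nabla V(x)$, $0\le r\le m$, separated by drifts $x\mapsto x+\sigma d_rp$, $1\le r\le m$, where $\sum\beta_r=\sum d_r=1$. Its nodes are $t_r=d_1+\dots+d_r$ for $0\le r<m$.

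COROLLARY 1. *Take the HMC setting in (2.1).*

(i) *On the target of Theorem 1, every orbit rule with any step-size satisfies $S\le C(1+E|k|)/N$, the expectation being in stationarity.*

(ii) *Fix a splitting integrator, of any order, whose nodes are distinct modulo one. There is $\sigma_0>0$ such that Theorem 1 holds for HMC with this integrator, for all $\sigma\le\sigma_0$ and all $K$. The constants, including $\sigma_0$, depend only on the integrator.*

**3. The hard targets.** The construction follows [6] in adding an oscillating term to a Gaussian potential, and [17] in choosing that term at random. Unlike those product examples, it spreads the oscillation over exponentially many directions. This keeps the operator norms of the higher derivatives small while the gradient stays large.

3.1. *The Fourier expansion.* Let $\xi_s,\xi_s'$, for $s\in\{-1,1\}^n$, be independent standard Gaussian variables. Set

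$$G(\theta)=2^{-n/2}\sum_s\{\xi_s\cos(s\cdot\theta)+\xi_s'\sin(s\cdot\theta)\},\qquad\phi(x)=aG(x/\ell).\tag{3.1}$$

Independently, let the $\omega_i^2$ be i.i.d. uniform on $[1,2]$. Unequal frequencies prevent long trajectories from returning to earlier positions.

Write $\nabla\phi=bJ$, where $J(x)=\nabla G(x/\ell)$ and $b=a/\ell$. In both settings,

$$nb^2=\Lambda^2N.\tag{3.2}$$

With $E_s$ denoting the average over $s$,

$$\Sigma(x,y):=E[J(x)J(y)^\top]=E_s[ss^\top\cos(s\cdot(x-y)/\ell)].$$

Thus $\Sigma(x,x)=I$. Factorizing the average over the coordinates of $s$ gives

$$|\Sigma_{ij}(x,y)|\le\prod_{r\ne i,j}|\cos((x_r-y_r)/\ell)|.\tag{3.3}$$

3.2. *The product model.* Let $\tilde{\mathcal H}(x,p)=\frac12\sum_i(\omega_i^2x_i^2+p_i^2)$. The acceptance probability (1.2) has the form (1.4), with $y=x^{(K)}$ and

$$R=\tilde{\mathcal H}(z^{(0)})-\tilde{\mathcal H}(z^{(K)}).\tag{3.4}$$

Start the trajectory from $\tilde\mu=\tilde\pi\otimes\mathcal N(0,I_n)$. It depends on $G$ only through the vectors $J^{(k)}=J(x^{(k)})$, $0\le k\le K$. The *product model* replaces these vectors by independent $\mathcal N(0,I_n)$ vectors. In that model the $n$ coordinates of the trajectory are independent, and $R$ is a sum of i.i.d. terms.

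3.3. *The result.* Let $A(\sigma,K)$ be the average acceptance probability in stationarity. Define

$$\mathcal R=\begin{cases}\{(\sigma,1):\sigma^2\ge1/N\},&\text{MALA setting},\\ \{(\sigma,K):K\le N,\ \sigma\ge1/N,\ K\sigma^2\ge1/N\},&\text{HMC setting}.\end{cases}$$

Outside $\mathcal R$ the proposal moves too little for its cost. Inside $\mathcal R$ it is almost always rejected.

PROPOSITION 1. *For large $n$, with probability at least $1/2$ over $(\omega,G)$, properties* (i) *and* (ii) *of Theorem 1 hold and*

$$\sup_{(\sigma,K)\in\mathcal R}A(\sigma,K)\le e^{-c\Lambda^2}.$$

**4. Further directions.** The SLA proposal of [2] is

$$y=x+\frac{\sigma^2}2\nabla\log\tilde\pi(x)+\sigma p.$$

It was introduced as a simplification of MALA that keeps the same scaling. On our targets it is polynomially better than MALA.

PROPOSITION 2. *On the targets of Theorem 1, SLA with $\sigma^2=n^{-1/3}$ has $S\ge cn^{-1/3}$.*

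On the MALA target with $N=n^{1/2}/\Lambda^3$, MALA has $S\le C\Lambda^3n^{-1/2}$ for every step-size. The benefit of dropping part of the gradient has been observed for rough potentials in [14]. Proposition 2 shows that in high dimensions it occurs even under (2.2). It would be useful to have a way of detecting such components of a potential during a run.

**5. Conclusions.** Dimension-free bounds on the derivatives of a potential in operator norm do not imply the product scalings. For MALA, the Frobenius-norm Lipschitz constant of the Hessian determines the worst-case cost, which increases from $n^{1/3}$ to $n^{1/2}$ as that constant increases from $1$ to $n^{1/4}$.

The bounds for MALA match only up to logarithms. For HMC we prove a lower bound and no matching upper bound. The lower bounds concern these particular algorithms and not sampling in general, for which subpolynomially many queries suffice when computation is unrestricted [11].

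## APPENDIX A: THE ENERGY ERROR OF ONE LEAPFROG STEP

Assume Condition 2 and rescale so that $L=1$. Fix an even integer $q\ge2$. Write $\|\cdot\|_q$ for the norm of $L_q(\mu)$, and put $\Gamma=(1+\gamma)\sqrt{n+q}$ and $\Delta_t=\mathcal H\circ\Psi_t-\mathcal H$. The use of high moments and of the approximate invariance of $\mu$ follows [5]. The gain comes from the exact divergence identity (A.6).

LEMMA A.1. *If $q\sigma^3\Gamma\le c$, then $\mu(|\Delta_\sigma|\ge1/8)\le e^{-q}$.*

We use three facts. First, integration by parts gives $E|\nabla V|^q\le(n+q-2)E|\nabla V|^{q-2}$, and likewise for $p$. Hence

$$\|\nabla V\|_q+\|p\|_q\le2\sqrt{n+q}.\tag{A.1}$$

Second, the Maurey–Pisier inequality [13] implies, for a vector-valued $C^1$ function $F$ of a standard Gaussian vector,

$$(E|F-EF|^q)^{1/q}\le C\sqrt q\,(E\|\nabla F\|_F^q)^{1/q}.\tag{A.2}$$

Third, Condition 2(ii) gives $\|\nabla^3V(x)[v,\cdot,\cdot]\|_F\le\gamma|v|$. So the vector field $m=\nabla\operatorname{tr}\nabla^2V$ satisfies

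$$|m|\le\gamma\sqrt n.\tag{A.3}$$

All integrands below have polynomial growth, so the integrations by parts are justified by the exponential tails of $\pi$.

**A.1. Differentiation in the step-size.** Let $0<t\le1$. In this subsection and the next two, $(y,p)$ denotes the *end point* of a leapfrog step of size $t$. Its initial position is $x=y-tp-t^2\nabla V(y)/2$. Put

$$g=\nabla V(y),\qquad e=g-\nabla V(x),\qquad H=\nabla^2V(y),\qquad H_x=\nabla^2V(x).$$

Differentiate (1.1) in the step-size with the initial point fixed. This gives $\dot y=p+W$ and $\dot p=-g+U$, where

$$W=\frac t2e,\qquad U=\frac12(e-tHp)-\frac{t^2}4He.$$

Therefore

$$\frac{d}{dt}\Delta_t=D_t\circ\Psi_t,\qquad D_t(y,p)=g\cdot W+p\cdot U.\tag{A.4}$$

As a function of $(y,p)$, the vector $e$ has derivatives $\partial_pe=tH_x$ and $\partial_ye=H-H_x(I-t^2H/2)$. Hence

$$\operatorname{div}_yW=-\operatorname{div}_pU=\frac t2\operatorname{tr}(H-H_x)+\frac{t^3}4\operatorname{tr}(H_xH).\tag{A.5}$$

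We now bound $D_t$ when $(y,p)\sim\mu$. A bar denotes the average over $p$ with $y$ fixed.

**A.2. Fluctuations in the momentum.** Let $y'=y-t^2g/2$. Gaussian integration by parts gives

$$E_p\nabla V(y'-tp)-\nabla V(y')=\int_0^trE_p\,m(y'-rp)\,dr.$$

Together with $|g-\nabla V(y')|\le t^2|g|/2$ and (A.3), this yields

$$|\bar e|\le\frac{t^2}2(|g|+\gamma\sqrt n).$$

The function $p\mapsto e-tHp$ has mean $\bar e$. Its Jacobian $t(H_x-H)$ has Frobenius norm at most $t\gamma|x-y|$.

The function $p\mapsto(H_x-H)p$ has mean $-tE_pm(x)$. Its Jacobian $H_x-H-t\nabla^3V(x)[p,\cdot,\cdot]$ has Frobenius norm at most $\gamma|x-y|+t\gamma|p|$.

Since $|e|\le|x-y|\le t(|p|+|g|)$, facts (A.1)–(A.3) give

$$\|e-tHp\|_q\le C\sqrt q\,t^2\Gamma,\qquad\|(H_x-H)p\|_q\le C\sqrt q\,t\Gamma.$$

Now

$$\nabla_pD_t=\frac{t^2}2H_xg+\frac12(e-tHp)+\frac t2(H_x-H)p-\frac{t^2}4He-\frac{t^3}4H_xHp,$$

so $\|\nabla_pD_t\|_q\le C\sqrt q\,t^2\Gamma$. A further application of (A.2) gives

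$$\|D_t-\bar D_t\|_q\le Cqt^2\Gamma.$$

**A.3. The conditional mean.** Since $E_p[p\cdot U]=E_p\operatorname{div}_pU$, identity (A.5) gives

$$\bar D_t=\nabla V\cdot\bar W-\operatorname{div}\bar W.\tag{A.6}$$

The bound on $\bar e$ gives $\|\bar W\|_q\le Ct^3\Gamma$. The Jacobian of $\bar W$ has operator norm at most $Ct$. By (A.5) and Condition 2(ii), the function $\operatorname{div}\bar W$ is $Ct\gamma\sqrt n$-Lipschitz. It follows that

$$|\nabla\bar D_t|\le|\bar W|+Ct(|g|+\gamma\sqrt n),\qquad\|\nabla\bar D_t\|_q\le Ct\Gamma.$$

Multiply (A.6) by $\bar D_t^{\,q-1}$ and integrate by parts under $\pi$:

$$\|\bar D_t\|_q^q=(q-1)E[\bar D_t^{\,q-2}\,\bar W\cdot\nabla\bar D_t]\le q\,\|\bar D_t\|_q^{q-2}\,\|\bar W\|_q\,\|\nabla\bar D_t\|_q.$$

Thus $\|\bar D_t\|_q\le C\sqrt q\,t^2\Gamma$. Combined with Section A.2, this gives

$$\|D_t\|_q\le Cqt^2\Gamma.\tag{A.7}$$

**A.4. Proof of Lemma A.1.** The hypothesis implies $\sigma\le1$. If $|\Delta_\sigma|\ge1/8$, integrate (A.4) up to the first time at which $|\Delta_t|=1/8$. This shows that

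$$\tfrac18\,\mathbb I\{|\Delta_\sigma|\ge1/8\}\le\int_0^\sigma|D_t\circ\Psi_t|\,\mathbb I\{|\Delta_t|\le1/8\}\,dt.$$

The map $\Psi_t$ preserves volume. So the image under $\Psi_t$ of the restriction of $\mu$ to $\{|\Delta_t|\le1/8\}$ is at most $e^{1/8}\mu$. Minkowski's inequality and (A.7) now give

$$\mu(|\Delta_\sigma|\ge1/8)^{1/q}\le Cq\sigma^3\Gamma\le e^{-1}.\qquad\square$$

## APPENDIX B: PROOFS

We begin with four lemmas. We repeatedly use the fact that $\Psi_\sigma^K$, followed by reversal of the momentum, is a volume-preserving involution.

LEMMA B.1. *With probability at least $0.8$, the function $\phi$ in (3.1) satisfies* (i) *and* (ii) *of Theorem 1.*

PROOF. For each $x$, the variable $\phi(x)/a$ is standard Gaussian. The integral in (i) therefore has mean $\sqrt2$, and exceeds $10$ with probability less than $0.15$.

For (ii), consider the Gaussian process $X(\theta,v)=\nabla^kG(\theta)[v,\dots,v]$, indexed by $\theta\in[0,2\pi]^n$ and $|v|=1$. Khintchine's inequality gives $(E_s|s\cdot w|^r)^{1/r}\le\sqrt r|w|$. Hence $EX^2\le(2k)^k$, and Hölder's inequality gives

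$$\begin{aligned}\{E(X(\theta,v)-X(\theta',v'))^2\}^{1/2}&=\{E_s|(s\cdot v)^ke^{is\cdot\theta}-(s\cdot v')^ke^{is\cdot\theta'}|^2\}^{1/2}\\&\le(C\sqrt k)^k(|\theta-\theta'|+|v-v'|).\end{aligned}$$

For $\delta\le2$, the index set has a $\delta$-net with at most $(Cn/\delta)^{2n}$ points. Dudley's entropy bound ([16], Chapter 8) gives

$$E\sup|X|\le(C\sqrt k)^k\sqrt{n\Lambda}.$$

Apply Markov's inequality at $100\cdot2^k$ times this bound, and sum over $k$. Periodicity of $G$ and the scaling in (3.1) then give (ii), with probability at least $0.99$. $\square$

LEMMA B.2. *Let $\xi\sim\mathcal N(0,I_d)$, and let $B$ be a matrix with $B^2=I$. Then*

$$E\exp\{(|\xi|^2-|B\xi|^2)/4\}\le\{1+(\|B\|_F^2-d)/2\}^{-1/4}.$$

PROOF. The singular values $\lambda_j$ of $B$ have product one. The expectation therefore equals

$$\prod_j\Big(\frac{1+\lambda_j^2}2\Big)^{-1/2}=\prod_j\Big\{1+\frac{(\lambda_j-\lambda_j^{-1})^2}4\Big\}^{-1/4}.$$

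Since $B^{-1}=B$, we have $\sum_j(\lambda_j-\lambda_j^{-1})^2=2(\|B\|_F^2-d)$. Finally, $\prod_j(1+u_j)\ge1+\sum_ju_j$ for $u_j\ge0$. $\square$

LEMMA B.3. *Assume Condition 1.*

(i) *Outside a set of initial points of $\mu$-measure $e^{-n}$, for all $\sigma$ and $K$,*

$$\frac1n\sum_i(x_i^{(K)}-x_i^{(0)})^2\wedge1\le C\min\{1,K^2\sigma^2\}.$$

(ii) *There is a universal $\sigma_*$ such that $A(\sigma,K)\le Ce^{-cn}$ for all $\sigma\ge\sigma_*$ and all $K$.*

(iii) *Every $\pi$-reversible chain satisfies $t_{\rm mix}\ge c/S$.*

PROOF. Translate so that $V$ is minimized at zero. Then $\pi(x)\le(3/2\pi)^{n/2}e^{-|x|^2/4}$. Hence $|z^{(0)}|\le C\sqrt n$ and $|x^{(0)}|\ge c\sqrt n$ outside a set of measure $e^{-n}$.

(i) We may assume $K\sigma\le1$. Each kick or drift multiplies $|z|$ by at most $1+C\sigma$. The momenta therefore stay below $C\sqrt n$, and $|x^{(K)}-x^{(0)}|\le CK\sigma\sqrt n$.

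(ii) Put $r_k=|x^{(k)}|$. We have $|\nabla V(x)|\ge|x|/2$ and $x^{(k+1)}=2x^{(k)}-x^{(k-1)}-\sigma^2\nabla V(x^{(k)})$. Hence

$$r_1\ge(\sigma^2/4-1)r_0-\sigma|p^{(0)}|,\qquad r_{k+1}\ge(\sigma^2/2-2)r_k-r_{k-1}.$$

For large $\sigma_*$, the sequence $r_k$ is strictly increasing outside the exceptional set. By reversibility, accepted moves with $r_K>r_0$ and with $r_K<r_0$ have equal probability. So $A(\sigma,K)\le2\mu(r_K\le r_0)\le2e^{-n}$.

(iii) Choose $i$ with $E[(x_i'-x_i)^2\wedge1]\le S$, and let $m_i$ be the median of $x_i$. Let $h=\operatorname{sgn}(x_i-m_i)$, and let $f$ be $20(x_i-m_i)$ truncated to $[-1,1]$. Since $\partial_i^2V\le3$, the density of $x_i$ is at most one. Hence $\pi(f\ne h)\le1/10$.

Let $P$ be the lazy kernel. Then $\langle f,(I-P)f\rangle_\pi\le CS$, and $I-P^t\preceq t(I-P)$ by the spectral theorem. The law $\pi_0=(1+h)\pi$ is $2$-warm, and

$$\pi_0P^tf-\pi f=\langle h,P^tf\rangle_\pi\ge\langle f,P^tf\rangle_\pi-0.1\ge0.8-CtS.$$

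The total variation distance is at least half of the left-hand side. It therefore exceeds $1/4$ for $t\le c/S$. $\square$

LEMMA B.4. *Let $\sigma\le\sigma_*$. In the product model,*

(i) $E[e^{R/2}]\le(1+K\sigma^2b^2/4)^{-n/4}$;

(ii) $E\|\Sigma(x^{(k)},x^{(l)})\|_F^2\le n^2\exp\{-cn\sigma^2/\ell^2\}$ *for $k\ne l$.*

PROOF. Fix one coordinate and drop its index. Put $u=\sigma\omega$ and $\rho=1-u^2/2$. In the variables $(\omega x,p)$, the leapfrog step for $\tilde{\mathcal H}$ is a matrix $M$ of determinant one. As in [9], its powers are given by the Chebyshev polynomials:

$$M^j=\begin{pmatrix}T_j(\rho)&uU_{j-1}(\rho)\\-u(1-u^2/4)U_{j-1}(\rho)&T_j(\rho)\end{pmatrix}.$$

The product model adds a kick $-w_kbJ^{(k)}$ after $k$ applications of $M$. Here $w_0=w_K=\sigma/2$, and $w_k=\sigma$ otherwise.

(i) Given $\omega$, the vector $\xi=(\omega x^{(0)},p^{(0)},J^{(0)},\dots,J^{(K)})$ is standard Gaussian in dimension $d=K+3$. The linear map

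$$B\xi=(\omega x^{(K)},-p^{(K)},J^{(K)},\dots,J^{(0)})$$

is an involution, because the same kicks applied in reverse order retrace the path. The coordinate contributes $(|\xi|^2-|B\xi|^2)/2$ to $R$.

The upper left $2\times2$ block of $B$ has determinant $-1$, so its squared Frobenius norm is at least $2$. With $e_2=(0,1)^\top$, it follows that

$$\|B\|_F^2-d\ge b^2\sum_{k=0}^Kw_k^2\,|M^{K-k}e_2|^2.\tag{B.1}$$

The identity $T_j^2+(1-\rho^2)U_{j-1}^2=1$ gives $|M^je_2|^2=1+u^4U_{j-1}^2/4\ge1$. Also $\sum_kw_k^2\ge K\sigma^2/2$. Apply Lemma B.2 and multiply over the coordinates.

(ii) Given $\omega$, the difference $x^{(k)}-x^{(l)}$ is a centered Gaussian variable. Call its variance $v$. The kicks are independent of the initial point, so

$$2v\ge(T_k-T_l)^2+u^2(U_{k-1}-U_{l-1})^2.$$

We claim that

$$P[v\ge c\sigma^2]\ge1/2.\tag{B.2}$$

Let $\delta=c_0\sigma$ with $c_0$ small, and let $j=|k-l|$. The variable $\rho$ is uniform on an interval of length $\sigma^2/2$. There are three cases.

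If $\rho\le-1-\delta$, then $|T_k-T_l|\ge|\rho|-1\ge\delta$.

The event $-1-\delta<\rho\le-1$ requires $\sigma^2\ge2$, so it has probability at most $\delta$.

If $\rho>-1$, write $\rho=\cos\theta$ with $\theta\in(0,\pi)$. Since $u\ge\sin\theta$,

$$2v\ge|e^{ik\theta}-e^{il\theta}|^2=4\sin^2(j\theta/2).$$

Here $\theta\le3\sigma$, and $\theta$ has density at most $2\sin\theta/\sigma^2\le3/\sigma$. The set $\{|\sin(j\theta/2)|\le\delta\}$ lies within distance $\pi\delta/j$ of $(2\pi/j)\mathbb Z$. Its intersection with $[0,3\sigma]$ has length at most $C\delta(\sigma+1)$, so its probability is at most $Cc_0(\sigma_*+1)$.

Choosing $c_0$ small proves (B.2). Consequently,

$$E\cos^2((x^{(k)}-x^{(l)})/\ell)=E[(1+e^{-2v/\ell^2})/2]\le1-c\sigma^2/\ell^2.$$

The coordinates are i.i.d., so (3.3) gives the result. $\square$

PROOF OF PROPOSITION 1. On the event of Lemma B.1, Condition 1 holds for large $n$. By Lemma B.3(ii), we need only treat $\sigma\le\sigma_*$. For fixed $(\omega,G)$, define

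$$\alpha(\sigma,K)=E_{\tilde\mu}[1\wedge e^R],$$

with $R$ evaluated along the true trajectory.

*Step 1: removing the change of measure.* Let $Z=\int e^{-\phi}d\tilde\pi$. The measure $(1\wedge e^R)\,d\tilde\mu$ is invariant under the leapfrog involution. Hence

$$\begin{aligned}A(\sigma,K)&=Z^{-1}E_{\tilde\mu}\big[e^{-\phi(x^{(0)})}\wedge e^{-\phi(x^{(K)})+R}\big]\\&\le Z^{-1}E_{\tilde\mu}\big[(e^{-\phi(x^{(0)})}+e^{-\phi(x^{(K)})})(1\wedge e^R)\big]\\&=2Z^{-1}E_{\tilde\mu}\big[e^{-\phi(x^{(0)})}(1\wedge e^R)\big].\end{aligned}$$

Property (i) and $a\le1$ give $Z\ge c$ and $\int e^{-2\phi}d\tilde\pi\le C$. By Cauchy–Schwarz,

$$A(\sigma,K)\le C\alpha(\sigma,K)^{1/2}.\tag{B.3}$$

*Step 2: comparison with the product model.* We now average over $(\omega,G)$ as well, and reveal the gradients one at a time. Sequential Gaussian conditioning of this kind is familiar from spin glass theory [3].

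The point $x^{(k)}$ is determined by $\omega$, $z^{(0)}$ and $J^{<k}=(J^{(0)},\dots,J^{(k-1)})$. Given these, $J^{(k)}$ is a fixed linear function of the Gaussian coefficients in (3.1). By induction on $k$, its conditional law is given by the regression formula with the points treated as fixed:

$$\mathcal N(F_k\Omega_k^{-1}J^{<k},\ I-F_k\Omega_k^{-1}F_k^\top).\tag{B.4}$$

Here $\Omega_k=(\Sigma(x^{(l)},x^{(l')}))_{l,l'<k}$ and $F_k=(\Sigma(x^{(k)},x^{(l)}))_{l<k}$, and we use this version whenever $\Omega_k$ is invertible. Put

$$Q^2=\sum_{0\le l\ne l'\le K}\|\Sigma(x^{(l)},x^{(l')})\|_F^2.$$

Suppose $Q\le1/2$. Then $\|\Omega_k^{-1}\|\le2$. The mean in (B.4) has norm at most $2Q|J^{<k}|$, and the covariance differs from $I$ by at most $2Q^2$ in Frobenius norm. By Pinsker's inequality, (B.4) is within $CQ(1+|J^{<k}|)$ of $\mathcal N(0,I)$ in total variation. If $Q>1/2$, this bound holds trivially for any conditional law.

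The total variation distance between the laws of two sequences is at most the sum of the expected distances between their conditional laws. The expectations may be taken under either law, and we take them in the product model. Since $K\le n$, Cauchy–Schwarz and Lemma B.4(ii) bound the distance between the two models by $n^C\exp\{-cn\sigma^2/\ell^2\}$.

Now use $1\wedge e^R\le e^{R/2}$, Lemma B.4(i), and the fact that $K\sigma^2b^2\le1$ for large $n$. We obtain

$$E\alpha(\sigma,K)\le\exp\{-cnK\sigma^2b^2\}+n^C\exp\{-cn\sigma^2/\ell^2\}.$$

Let $(\sigma,K)\in\mathcal R$. In the MALA setting, both $nK\sigma^2b^2$ and $n\sigma^2/\ell^2$ equal $\Lambda^2N\sigma^2\ge\Lambda^2$, while $K\sigma\le\sigma_*$. In the HMC setting they equal $\Lambda^2NK\sigma^2$ and $\Lambda^2N^2\sigma^2$, and each is at least $\Lambda^2\max\{1,K\sigma\}$. In both settings, therefore,

$$E\alpha(\sigma,K)\le n^C\exp\{-c_1\Lambda^2(1+K\sigma)\}\tag{B.5}$$

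for a universal $c_1>0$.

*Step 3: all tunings at once.* On the event of Lemma B.1, we have $\|\nabla^2V\|\le3$ and $|\nabla V(0)|\le n$. Following the kicks and drifts one by one gives

$$|z^{(K)}|\le e^{CK\sigma}(n+|z^{(0)}|),\qquad|\partial_\sigma z^{(K)}|\le CKe^{CK\sigma}(n+|z^{(0)}|).$$

For an integer $j\ge1$, let $I_{K,j}$ be the interval of $\sigma\le\sigma_*$ with $(\sigma,K)\in\mathcal R$ and $j-1\le K\sigma\le j$. The bounds above show that $\alpha(\cdot,K)$ is $n^Ce^{Cj}$-Lipschitz on $I_{K,j}$.

Put $\delta=e^{-c_1\Lambda^2/4}$, and take a deterministic net of $I_{K,j}$ with mesh $\delta n^{-C}e^{-Cj}$. By (B.5) and Markov's inequality, the probability that $\alpha>\delta$ at some point of some net is at most

$$\sum_{K\le N}\sum_{j\ge1}n^Ce^{Cj}\delta^{-2}e^{-c_1\Lambda^2j}\longrightarrow0.$$

So, with probability at least $0.8-o(1)$, the event of Lemma B.1 occurs and $\alpha\le2\delta$ on all these intervals. Inequality (B.3) completes the proof. $\square$

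PROOF OF THEOREM 1. Fix a realization from Proposition 1. It satisfies (i) and (ii).

On $\mathcal R$ we have $S\le A(\sigma,K)\le1/N$ for large $n$. Outside $\mathcal R$,

$$\frac{\min\{1,K^2\sigma^2\}}K\le\min\{K^{-1},\ \sigma,\ K\sigma^2\}\le\frac1N.\tag{B.6}$$

Lemma B.3(i) then gives $S\le CK/N$. The mixing bound follows from Lemma B.3(iii). $\square$

PROOF OF THEOREM 2. Rescale so that $L=1$, and put $\psi=\kappa^{-1/2}$ and $\zeta=\varepsilon/(2M)$. The argument from here is the standard conductance argument; see [5], [6] and [18].

Let $P$ be the MALA kernel, and let $B$ be the set of positions at which the rejection probability exceeds $1/4$. The rejection probability at $x$ is at most $1/8+\mu(\Delta_\sigma>1/8\mid x)$. Lemma A.1 and the choice of $q$ give

$$\pi(B)\le8e^{-q}\le\psi\sigma\zeta/64.$$

The proposal mean is $2$-Lipschitz in $x$. So the proposals from two points at distance at most $\sigma/4$ are within $1/4$ in total variation. If neither point lies in $B$, their transition laws are within $3/4$.

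Let $A$ be a set with $\zeta<\pi(A)\le1/2$. Define

$$A_1=\{x\in A\setminus B:P(x,A^c)<1/8\},\qquad A_2=\{x\in A^c\setminus B:P(x,A)<1/8\},$$

and let $A_3$ be the rest of the space. By the previous paragraph, $\operatorname{dist}(A_1,A_2)\ge\sigma/4$.

If $\pi(A_1)\le\pi(A)/2$ or $\pi(A_2)\le\pi(A^c)/2$, then $\pi(A_3)\ge\pi(A)/2$. Otherwise Condition 2(iii) gives $\pi(A_3)\ge\psi\sigma\pi(A)/32$. Since $\psi\sigma\le1$, reversibility gives in either case

$$\int_AP(x,A^c)\,\pi(dx)\ge\frac{\pi(A_3)-\pi(B)}{16}\ge c\psi\sigma\,\pi(A).$$

The lazy chain thus has $\zeta$-conductance $\Phi_\zeta\ge c\psi\sigma$. By [10], a lazy reversible chain with an $M$-warm start is within $M\zeta+M\exp\{-t\Phi_\zeta^2/2\}$ of stationarity after $t$ steps. Hence $t(\varepsilon,M)\le C\kappa\sigma^{-2}\log(2M/\varepsilon)$. $\square$

PROOF OF THEOREM 3. Put $\gamma=\sqrt nL_3$. The class in (ii) is then contained in the class in (i). It suffices to prove the upper bound for (i) and the lower bound for (ii).

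If $\gamma\le n^{1/4}$, Theorem 2 gives the upper bound. For larger $\gamma$ we use the result of [18]: under Condition 1, lazy MALA with a suitable step-size depending only on $n$ has $t_{\rm mix}\le Cn^{1/2}\Lambda^C$. In both cases one step-size serves the whole class.

For the lower bound, apply Theorem 1 in the MALA setting with

$$N=\Lambda^{-3}\min\{n^{1/2},(nL_3)^{2/3}\}.$$

For large $n$, property (ii) gives

$$\|\nabla^3V\|\le C\Lambda^{7/2}N^{3/2}/n\le CL_3/\Lambda\le L_3.$$

By (2.2), the potential also satisfies Condition 1 and the bounds for $4\le k\le k_0$. Property (iii) gives $t_{\rm mix}\ge cN$ for every $\sigma$. $\square$

PROOF OF COROLLARY 1. (i) Let $P(k\mid z)$ be the probability of choosing $k$. By invariance, the image of $P(k\mid z)\mu(dz)$ under $\Psi_\sigma^k$ is at most $2\mu$, where the factor $2$ allows for reversal of the momentum. Volume preservation then gives

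$$P(k\mid z)\le2\big(1\wedge\exp\{\mathcal H(z)-\mathcal H(\Psi_\sigma^kz)\}\big).$$

So $k$ is chosen with stationary probability at most $2A(\sigma,|k|)$. The values with $(\sigma,|k|)\in\mathcal R$ contribute at most $4Ne^{-c\Lambda^2}\le1/N$ to $S$. By Lemma B.3(i) and (B.6), the other values contribute at most $CE|k|/N+2e^{-n}$.

(ii) A trajectory now uses gradients at $mK+1$ nodes, with distinct times $k+t_r$. Lemma B.3(i) and Steps 1–3 use only that the map is a palindromic composition of $O(K)$ kicks and drifts of size $O(\sigma)$. Lemma B.3(ii) is not needed. It remains to check Lemma B.4, with different constants, for small $\sigma$.

The one-step matrix $M(u)$ is polynomial in $u$ and has determinant one. By symmetry its diagonal entries are equal, and its off-diagonal entries are odd functions of the form $\pm u+O(u^3)$. For small $u$, therefore,

$$M(u)^k=\begin{pmatrix}\cos k\theta&\chi\sin k\theta\\-\chi^{-1}\sin k\theta&\cos k\theta\end{pmatrix},\qquad\chi=1+O(u^2),\quad\theta'(u)=1+O(u^2).$$

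Partial steps are $I+O(u)$. Hence the propagator from any kick to the end of the trajectory maps $e_2$ to a vector of length at least $1/2$. The kick weights at the $mK+1$ nodes sum to $K\sigma$, so their squares sum to at least $cK\sigma^2$. The analogue of (B.1) gives Lemma B.4(i).

At time $k+t_r$, the coefficients of $(\omega x^{(0)},p^{(0)})$ in $\omega x$ are $\cos(k\theta+t_ru)$ and $\sin(k\theta+t_ru)$, with errors $O(u^2)$ uniformly in $k$. Two different nodes have a phase difference

$$\Theta(u)=j\theta(u)+(t_r-t_{r'})u,\qquad j\in\mathbb Z.$$

The assumption on the nodes gives $|j+t_r-t_{r'}|\ge c(1+|j|)$. For small $\sigma_0$, the derivative $\Theta'$ therefore has constant sign and is comparable to $1+|j|$.

The variable $u$ has density at most $C/\sigma$ on an interval of length at most $\sigma$. The counting argument for (B.2) shows that $|\sin(\Theta/2)|\ge c_0\sigma$ with probability at least $1/2$. For small $\sigma_0$ this dominates the $O(\sigma^2)$ errors. Thus (B.2) holds, and Lemma B.4(ii) follows. $\square$

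PROOF OF PROPOSITION 2. This adapts the proof of Theorem 2 in [2], with property (i) replacing boundedness of $\phi$. For SLA, the exponent in (1.4) is

$$R=-\frac{\sigma^2}8\sum_i\omega_i^4(y_i^2-x_i^2).$$

Under $\tilde\pi$ the summands are independent, and $y_i^2-x_i^2$ has mean $O(\sigma^4)$ and variance $O(\sigma^2)$. Since $n\sigma^6=1$, we have $E|R|\le C$. By Jensen's inequality, $E[1\wedge e^R]\ge c_2$ for some $c_2>0$.

Let $\nu$ be the law of $(x,y)$ with $x\sim\tilde\pi$, weighted by $1\wedge e^R$. It is symmetric, has mass at least $c_2$, and has marginals at most $\tilde\pi$. By property (i), there is a constant $C_2$ with $\tilde\pi(|\phi|>C_2)\le c_2/8$. By Chebyshev's inequality,

$$\frac1n\sum_i(y_i-x_i)^2\wedge1\ge\sigma^2/2$$

with probability tending to one. The set on which this inequality holds and $|\phi(x)|,|\phi(y)|\le C_2$ therefore has $\nu$-mass at least $c_2/2$ for large $n$. On that set, the measure of accepted moves for the target $\pi$ is at least $Z^{-1}e^{-C_2}\nu$. Since $Z\le C$, we conclude that $S\ge c\sigma^2$. $\square$
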